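\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{times}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\od}{^{\otimes d}}

\begin{document}

\title{Corners in dense subsets of $\mathbf{P}^d$ via Hilbert cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magyar and Titichetrakun proved that a set of positive relative density among the $d$-tuples of primes up to $N$ contains $\gtrsim N^{d+1}/(\log N)^{2d}$ corners $\{x,x+te_1,\dots,x+te_d\}$. We give a short proof, with a computable constant, by sampling the set on random Hilbert cubes of primes. The tools are the density Hales--Jewett theorem, linear Fourier analysis and an elementary computation with Selberg's sieve weights.
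\end{abstract}

\maketitle

\section{Introduction}

Green and Tao \cite{GT08} showed that Szemer\'edi's theorem remains true when the integers are replaced by the set $\PP$ of primes. Tao \cite{Tao} asked whether the multidimensional theorem of Furstenberg and Katznelson \cite{FK78} likewise survives the passage from $\Z^d$ to $\PP^d$. Cook and Magyar \cite{CM} treated patterns in which no two points share a coordinate. The basic pattern outside this class is the \emph{corner}
\[
\{x,\,x+te_1,\dots,\,x+te_d\},\qquad x\in\Z^d,\ t\in\Z\setminus\{0\},
\]
where $e_1,\dots,e_d$ is the standard basis. Magyar and Titichetrakun \cite{MT} settled this case, with a count of the correct order. Arbitrary patterns were obtained by Cook, Magyar and Titichetrakun \cite{CMT}, by Tao and Ziegler \cite{TZ}, and by Fox and Zhao \cite{FZ}.

These proofs are of two kinds. Those in \cite{MT,CMT} establish a hypergraph removal lemma for unbounded weights. Even the streamlined lemma of this type due to Conlon, Fox and Zhao \cite{CFZ} needs a sparse regularity lemma and a sparse counting lemma on top of dense hypergraph removal. The proofs in \cite{TZ,FZ} sample the set on grids of primes. The deduction in \cite{FZ} is very short, but the equidistribution of the grids comes from the theory of linear equations in primes \cite{GT10,GT12}, including the inverse theorem for the Gowers norms \cite{GTZ}. One cannot simply draw the grids from a sieve majorant. The primes have density about $1/m$ in a majorant designed for $m$ linear forms, while $m$ has to be large in terms of the density.

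We keep the sampling strategy of Fox and Zhao, which goes back to Varnavides \cite{V}, but use products of \emph{Hilbert cubes}
\[
\{x_i+\omega\cdot h:\ \omega\in\{0,1\}^n\},\qquad 1\le i\le d,
\]
with common steps $h=(h_1,\dots,h_n)$. By the density Hales--Jewett theorem, a dense subset of such a product contains a corner. The gain is that a cube, unlike a progression, can be built by repeated doubling. Each doubling involves only pairs $x,x+t$, so linear Fourier analysis suffices to keep the sample equidistributed. As the cubes lie in the primes themselves, the density seen by the sample does not depend on the sieve.

Write $\PP_N$ for the set of primes up to $N$. We prove the main theorem of \cite{MT} in the following form.

\begin{thm}\label{main}
For $d\ge1$ and $0<\alpha\le1$ there are computable constants $C(d,\alpha)>0$ and $N_0(d,\alpha)$ with the following property. If $N\ge N_0$, then every $A\subseteq\PP_N^d$ with $|A|\ge\alpha|\PP_N|^d$ contains at least
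\[
C(d,\alpha)\frac{N^{d+1}}{(\log N)^{2d}}
\]
corners. In fact it contains that many full cubes $x+t\{0,1\}^d$ with $t\neq0$.
\end{thm}

In particular, a subset of $\PP^d$ of positive relative upper density contains infinitely many corners.

Only two results are quoted. One is Chebyshev's bound $|\PP_N|\ge N/(2\log N)$ for large $N$. The other is the ordinary density Hales--Jewett theorem (Theorem \ref{DHJ}), which takes the place of dense hypergraph removal and has short elementary proofs \cite{DKT,HKT}. We need no hypergraphs, box norms, dense model theorem, correlation condition or zeta function. The method is specific to patterns inside $\{0,1\}^d$, and does not give the general theorem of \cite{CMT,TZ,FZ}.

The new step is the doubling estimate of Section \ref{s:double}, which is iterated in Section \ref{s:sample}. The other ingredients are adaptations of known ones. Lemma \ref{reg} combines a restriction-type bound, in the spirit of \cite{G1,GT06}, with the pigeonholing over scales of Bourgain \cite{B} and of Green's arithmetic regularity lemma \cite{G2}. Mapping words to subset sums is the standard way to apply the Hales--Jewett theorem. The $W$-trick and the linear forms condition come from \cite{G1,GT08}, and our majorant is the enveloping sieve of \cite{RR,GT06}.

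\subsection{Notation}
Throughout, $G=\Z_M=\Z/M\Z$, where $M$ need not be prime. The symbol $\E$ denotes an average, with variables ranging over $G$ or a power of $G$ unless stated otherwise. All $L^p$ norms are normalized accordingly. With $e(\theta)=e^{2\pi i\theta}$, we put for $\psi,b,\mu:G\to\R$
\begin{gather*}
\widehat\psi(\xi)=\E_x\psi(x)e(-\xi x/M),\qquad \psi*b(x)=\E_s\psi(x-s)b(s),\\
r_\psi(s)=\E_x\psi(x)\psi(x+s)=\sum_\xi|\widehat\psi(\xi)|^2e(\xi s/M),\\
T_{\mu,\psi}(s,t)=\E_x\,\mu(x)\psi(x+s)\psi(x+t),\qquad \psi\od(x)=\prod_{i=1}^d\psi(x_i).
\end{gather*}
We write $X\lesssim Y$ if $X\le CY$ for a constant $C$.

\section{Weighted correlations and Bohr sets}\label{s:bohr}

In this section and the next, $K\ge1$ and $f,\nu:G\to\R$ satisfy $0\le f\le K\nu$. We measure the pseudorandomness of $\nu$ by the single quantity
\[
\Delta(\nu):=\|T_{\nu,\nu}-1\|_{L^{4d}(G^2)},
\]
which we assume to be at most $1/2$. Implied constants depend only on $d$ and $K$. We write $o(1)$ for a quantity of size at most $C\Delta(\nu)^{1/2}$, where $C$ may also depend on the parameter $L$ or $\gamma$ at hand. No constant depends on $M$.

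\subsection{Removing the weight}

\begin{lem}\label{basic}
We have $\E\nu=1+o(1)$ and $\|r_\nu-1\|_{4d}=o(1)$. If $|\psi|\le L(\nu+1)$, then
\begin{equation}\label{remove}
\|T_{\nu,\psi}(s,t)-r_\psi(s-t)\|_{L^2(G^2)}=o(1),
\end{equation}
and for every $b:G\to\R$,
\begin{equation}\label{conv}
\E\,\nu\,(\psi*b)^2=\|\psi*b\|_2^2+o(1)\|b\|_2^2.
\end{equation}
\end{lem}

\begin{proof}
The first two claims follow from $\E_{s,t}T_{\nu,\nu}(s,t)=(\E\nu)^3$ and $\E_tT_{\nu,\nu}(s,t)=r_\nu(s)\E\nu$. Since $r_{\nu\pm1}=r_\nu\pm2\E\nu+1$, they give $\|r_{\nu-1}\|_2\lesssim\Delta(\nu)$ and $\|r_{\nu+1}\|_4\lesssim1$. The difference in \eqref{remove} is $T_{\nu-1,\psi}$, and expanding the square gives
\[
\|T_{\nu-1,\psi}\|_2^2=\E\, r_{\nu-1}\,r_\psi^2\le L^4\|r_{\nu-1}\|_2\|r_{\nu+1}\|_4^2\lesssim L^4\Delta(\nu).
\]
Finally $\E(\nu-1)(\psi*b)^2=\E_{s,t}\,b(s)b(t)T_{\nu-1,\psi}(-s,-t)$, so \eqref{conv} follows by Cauchy--Schwarz.
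\end{proof}

\subsection{A Fourier decomposition}

\begin{lem}\label{reg}
For $0<\gamma<1$ there is $\rho=\rho(K,\gamma)>0$ such that the following holds when $\Delta(\nu)$ is small enough in terms of $d,K,\gamma$. There are a set $B=-B\subseteq G$ with $|B|\ge\rho M$ and a decomposition $f=g+\psi$ into real functions such that
\begin{enumerate}
\item[(i)] $|g(x+t)-g(x)|\le\gamma$ for all $x\in G$ and $t\in B$;
\item[(ii)] $\|g\|_\infty\le1/\rho$, $\ \|g\|_2\lesssim1$ and $\E\,\nu g^2\lesssim1$;
\item[(iii)] $\|r_\psi\|_2\lesssim1$ and $\E_{s,t\in B}|r_\psi(s-t)|\lesssim\gamma^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $Q=3K^2$ and define decreasing sequences by
\[
\lambda_0=1,\qquad \rho_j=\Big(\frac{\gamma\lambda_j}{8Q}\Big)^{Q/\lambda_j^2},\qquad\lambda_{j+1}=\gamma^2\rho_j .
\]
We use only indices $j\le Q/\gamma^2+1$, and let $\rho$ be the least of these $\rho_j$. Let $S_j=\{\xi:|\widehat f(\xi)|\ge\lambda_j\}$, a symmetric set.

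Suppose $\widehat b$ is real and even, so that $b$ is real. By Cauchy--Schwarz,
\[
\big(\E\, f\cdot(f*b)\big)^2\le K^2\,\E\nu\cdot\E\,\nu\,(f*b)^2.
\]
By \eqref{conv} and Parseval's identity, this gives
\[
\Big(\sum_\xi|\widehat f(\xi)|^2\,\widehat b(\xi)\Big)^2\le\sum_\xi\big(2K^2|\widehat f(\xi)|^2+o(1)\big)\,\widehat b(\xi)^2.
\]
We may assume that the $o(1)$ is at most $K^2\lambda_j^2$ for all $j$ in our range. The choices $\widehat b=\1_{S_j}$ and $\widehat b=|\widehat f|^2(1-\1_{S_j})$ then yield
\begin{equation}\label{spec}
\sum_{\xi\in S_j}|\widehat f(\xi)|^2\le Q,\qquad\sum_{\xi\notin S_j}|\widehat f(\xi)|^4\le Q\lambda_j^2 .
\end{equation}
By the first bound there is $j\le Q/\gamma^2$ with $\sum_{S_{j+1}\setminus S_j}|\widehat f|^2\le\gamma^2$. The same bound gives $|S_j|\le Q/\lambda_j^2$ and $\sum_{S_j}|\widehat f|\le Q/\lambda_j$. With $\theta=\gamma\lambda_j/Q$, set
\[
g(x)=\sum_{\xi\in S_j}\widehat f(\xi)e(\xi x/M),\qquad B=\{t:\ |e(\xi t/M)-1|\le\theta\text{ for all }\xi\in S_j\}.
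\]
Cut the unit circle into at most $8/\theta$ arcs of length at most $\theta$, and classify $t\in G$ by the arcs containing the points $e(\xi t/M)$, $\xi\in S_j$. Differences within a class lie in $B$, so $|B|\ge\rho_jM$.

Property (i) and the bounds $\|g\|_\infty\le Q/\lambda_j\le1/\rho$ and $\|g\|_2^2\le Q$ are immediate. Applying \eqref{conv} to $f$ with $\widehat b=\1_{S_j}$ gives $\E\,\nu g^2\le Q+o(1)$.

For (iii), note that $r_\psi$ is the part of the Fourier series of $r_f$ outside $S_j$. Hence $\|r_\psi\|_2\le\|r_f\|_2\le K^2\|r_\nu\|_2\lesssim1$. The frequencies in $S_{j+1}\setminus S_j$ contribute at most $\gamma^2$ to $|r_\psi|$ at each point. By \eqref{spec}, the rest contribute a function of $L^2$ norm at most $Q^{1/2}\lambda_{j+1}$. Its mean absolute value on any translate of $B$ is therefore at most $Q^{1/2}\lambda_{j+1}/\rho_j=Q^{1/2}\gamma^2$.
\end{proof}

\section{The doubling estimate}\label{s:double}

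Think of $f$ as a probability density. We construct $d$ random pairs $\{x_i,x_i+t\}$ in its support, with a common difference $t$, so that each of the $2^d$ points of their product has density close to $f\od$.

\begin{prop}\label{double}
For $\eps>0$ there are $C,\eta>0$, depending only on $d,K,\eps$, such that the following holds. If $0\le f\le K\nu$ and $\Delta(\nu)\le\eta$, then there are functions $f_t$, $t\in G$, with $0\le f_t(x)\le Cf(x)f(x+t)$ and
\[
\E_{x\in G^d}\Big|\,\E_t\prod_{i=1}^df_t(x_i-v_it)-f\od(x)\Big|\le\eps\qquad\text{for every }v\in\{0,1\}^d.
\]
\end{prop}

\begin{proof}
Let $0<\delta<1/2$ and apply Lemma \ref{reg} with $\gamma=\delta^{d+1}$. Put $w=1/\max(g,\delta)$ and
\[
f_t(x)=(M/|B|)^{1/d}\,\1_B(t)\,w(x)f(x)f(x+t).
\]
The pointwise bound holds with $C=1/(\rho\delta)$. Fix $v$, let $\sigma_i=1-2v_i\in\{\pm1\}$, and set
\[
F(x)=\E_{t\in B}\prod_{i=1}^df(x_i+\sigma_it).
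\]
Since $|B|\ge\rho M$, an error which is $o(1)$ in $L^1(G)$ or $L^1(G^2)$ is still $o(1)$ on average over $B$ or $B^2$.

\medskip\noindent\textbf{Step 1:} $\|\nu\od(F-g\od)\|_1\lesssim\gamma$.

Telescoping gives $F-g\od=\sum_{k=1}^dg(x_1)\cdots g(x_{k-1})(U_k+V_k)$, where
\begin{align*}
U_k&=\E_{t\in B}\,\psi(x_k+\sigma_kt)\prod_{i>k}f(x_i+\sigma_it),\\
V_k&=\E_{t\in B}\,\big(g(x_k+\sigma_kt)-g(x_k)\big)\prod_{i>k}f(x_i+\sigma_it).
\end{align*}
Write $\int$ for the average over $x_k,\dots,x_d$ against the weight $\nu(x_k)\cdots\nu(x_d)$, whose total mass is $1+o(1)$. As $\E\,\nu|g|\lesssim1$ by (ii), it suffices to show that $\int|V_k|\lesssim\gamma$ and $\int U_k^2\lesssim\gamma^2$. By (i) and Lemma \ref{basic},
\[
\int|V_k|\lesssim\gamma\,\E_{t\in B}\,r_\nu(t)^{d-k}\lesssim\gamma.
\]
Expanding the square and using $0\le T_{\nu,f}\le K^2T_{\nu,\nu}$, we get
\[
\int U_k^2\lesssim\E_{s,t\in B}\,|T_{\nu,\psi}(\sigma_ks,\sigma_kt)|\prod_{i>k}T_{\nu,\nu}(\sigma_is,\sigma_it).
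\]
By \eqref{remove} with $L=K+1/\rho$, the first factor is within $o(1)$ of $|r_\psi(s-t)|$ in $L^2(G^2)$. By H\"older's inequality, the product over $i>k$ is within $o(1)$ of $1$ in $L^2(G^2)$. By Cauchy--Schwarz and (iii), the right side is thus $\E_{s,t\in B}|r_\psi(s-t)|+o(1)\lesssim\gamma^2$.

\medskip\noindent\textbf{Step 2:} $\|f-wfg\|_1\lesssim\delta$.

We have $1-wg=u/\delta$, where $u=\max(\delta-g,0)$, so we must show that $\E fu=\E gu+\E\psi u\lesssim\delta^2$. Pointwise $gu\le\delta^2$. The function $u$ inherits (i) from $g$, and $\|u\|_2,\|\psi\|_1\lesssim1$. Hence, by Cauchy--Schwarz and (iii),
\begin{align*}
\E\psi u&=\E_x\E_{t\in B}\,\psi(x+t)u(x+t)=\E_x\,u(x)\,\E_{t\in B}\,\psi(x+t)+O(\gamma)\\
&\le\|u\|_2\big(\E_{s,t\in B}\,r_\psi(s-t)\big)^{1/2}+O(\gamma)\lesssim\gamma\le\delta^2.
\end{align*}

\medskip\noindent\textbf{Step 3:} Conclusion.

For $t\in B$, property (i) gives $|w(x-t)/w(x)-1|\le\gamma/\delta\le\delta$. All terms being nonnegative, we have at every point
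\[
\E_t\prod_{i=1}^df_t(x_i-v_it)=(1+O(\delta))\,(wf)\od(x)\,F(x).
\]
Since $wf\le K\nu/\delta$, Step 1 shows that $(wf)\od F$ is within $O(\gamma\delta^{-d})=O(\delta)$ of $(wfg)\od$ in $L^1$. By Step 2 and $\|f\|_1\lesssim1$, the latter function is within $O(\delta)$ of $f\od$ in $L^1$. The total error is $O(\delta)$. Choose $\delta$ small in terms of $d,K,\eps$, and then choose $\eta$.
\end{proof}

\section{Sampling Principle}\label{s:sample}

Each doubling replaces the majorant $\nu(x)$ by $\nu(x)\nu(x+t)$. The following condition ensures that most of the new majorants can be used again.

\begin{definition}
Linear forms $L_1,\dots,L_l$ in $k$ variables are \emph{$m$-admissible} if $k,l\le m$, the forms are nonzero with coefficients in $\{0,\pm1\}$, and $L_i\ne\pm L_j$ for $i\ne j$. A function $\nu:G\to[0,\infty)$ is \emph{$(m,\eta)$-pseudorandom} if every $m$-admissible system satisfies
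\[
\Big|\,\E_{x\in G^k}\prod_{i=1}^l\nu(L_i(x))-1\Big|\le\eta .
\]
\end{definition}

We always take $\eta\le1$. For $h\in G^n$ write $\psi^{[h]}(x)=\prod_{\omega\in\{0,1\}^n}\psi(x+\omega\cdot h)$.

\begin{thm}[Sampling Principle]\label{sample}
For $n\ge0$, $K\ge1$ and $\eps>0$ there are $C,\eta>0$, depending only on $d,n,K,\eps$, such that the following holds. If $\nu$ is $(12d2^n,\eta)$-pseudorandom and $0\le f\le K\nu$, then there are functions $f_h$, $h\in G^n$, with $0\le f_h\le Cf^{[h]}$ and
\begin{equation}\label{marginal}
\E_{x\in G^d}\Big|\,\E_h\prod_{i=1}^df_h(x_i-\omega_i\cdot h)-f\od(x)\Big|\le\eps
\end{equation}
for all $\omega_1,\dots,\omega_d\in\{0,1\}^n$.
\end{thm}

\begin{proof}
For $n=0$ take $f$ itself. To pass from $n$ to $n+1$, take functions $f_h$, $h\in G^n$, with error $\eps/3$ and constant $C_1$. Then $f_h\le K_1\nu^{[h]}$ with $K_1=\max(1,C_1K^{2^n})$. Let $C_2,\eta_2$ be given by Proposition \ref{double} for $K_1$ and $\eps/3$. Call $h$ \emph{bad} if $\Delta(\nu^{[h]})>\eta_2$.

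For $1\le j\le4d$, the quantity $\E_{h,s,t}T_{\nu^{[h]},\nu^{[h]}}(s,t)^j$ is the average of the product of $\nu$ over the $3j2^n$ admissible forms
\[
x_i+\omega\cdot h,\quad x_i+s+\omega\cdot h,\quad x_i+t+\omega\cdot h\qquad(1\le i\le j,\ \omega\in\{0,1\}^n).
\]
It is therefore within $\eta$ of $1$, and the binomial theorem gives $\E_h\Delta(\nu^{[h]})^{4d}\le2^{4d}\eta$. So the proportion of bad $h$ is at most $(2/\eta_2)^{4d}\eta$. Pseudorandomness also gives $\E_h(\E\nu^{[h]})^{2d}\le2$. By Cauchy--Schwarz, for $\eta$ small enough,
\begin{equation}\label{bad}
\E_h\,\1_{h\text{ bad}}\,(\E f_h)^d\le K_1^d\big(2(2/\eta_2)^{4d}\eta\big)^{1/2}\le\eps/3.
\end{equation}

If $h$ is bad, put $f_{h,t}=0$. Otherwise let $f_{h,t}$, $t\in G$, be the functions obtained from Proposition \ref{double} for $f_h$ and its majorant $\nu^{[h]}$. In both cases $0\le f_{h,t}\le C_2C_1^2f^{[h,t]}$. For fixed $h$ and $v\in\{0,1\}^d$, translating each $x_i$ shows that
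\[
\E_{x\in G^d}\Big|\,\E_t\prod_if_{h,t}(x_i-\omega_i\cdot h-v_it)-\prod_if_h(x_i-\omega_i\cdot h)\Big|
\]
equals $(\E f_h)^d$ if $h$ is bad, and is at most $\eps/3$ otherwise. Average over $h$, and use \eqref{bad} and the inductive hypothesis.
\end{proof}

\section{Relative Corners Theorem}

Let $\Sigma$ be a finite alphabet. A \emph{combinatorial line} in $\Sigma^n$ is obtained by choosing a nonempty set $J$ of positions, fixing the letters outside $J$, and placing one common letter, which runs over $\Sigma$, in all positions of $J$. There are at most $(|\Sigma|+1)^n$ lines. The following theorem is due to Furstenberg and Katznelson \cite{FK91}. Effective proofs are given in \cite{Pol,DKT}.

\begin{thm}[Density Hales--Jewett]\label{DHJ}
For every finite alphabet $\Sigma$ and $\delta>0$ there is a computable $n=n(|\Sigma|,\delta)\ge1$ such that every subset of $\Sigma^n$ of size at least $\delta|\Sigma|^n$ contains a combinatorial line.
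\end{thm}

In the next statement it is essential that $m$ is chosen before $K$.

\begin{thm}\label{relative}
For $d\ge1$ and $0<\beta\le1$ there is $m=m(d,\beta)$ such that for every $K\ge1$ there are $c,\eta>0$, depending only on $d,\beta,K$, with the following property. Let $\nu$ be $(m,\eta)$-pseudorandom, let $0\le f\le K\nu$ with $\E f=1$, and let $A\subseteq G^d$ satisfy $\E\,\1_Af\od\ge\beta$. Then the set $\mathcal C=\{(y,t)\in G^d\times G:\ y+t\{0,1\}^d\subseteq A\}$ satisfies
\[
\E_{y,t}\,\1_{\mathcal C}(y,t)\prod_{i=1}^df(y_i)f(y_i+t)\ge c.
\]
\end{thm}

\begin{proof}
Let $\Sigma=\{0,1\}^d$, $n=n(2^d,\beta/4)$ and $m=12d2^n$. Take $C,\eta$ and $f_h$ from Theorem \ref{sample} with $\eps=\beta/4$. Put $\Phi(x,h)=\prod_if_h(x_i)$ for $(x,h)\in G^d\times G^n$.

\medskip\noindent\textbf{Step 1:} Finding a line.

View a word in $\Sigma^n$ as a $d\times n$ matrix whose columns are its letters. If its rows are $\omega_1,\dots,\omega_d$, let $\pi_{x,h}$ send it to $(x_i+\omega_i\cdot h)_{i\le d}\in G^d$. Let $D(x,h)$ be the proportion of words that $\pi_{x,h}$ sends into $A$.

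By \eqref{marginal} we have $\E\Phi\le2$, and $\E_{x,h}\,\Phi(x,h)\1_A(\pi_{x,h}(a))\ge3\beta/4$ for each word $a$. Thus $\E\,\Phi D\ge3\beta/4$, and so $\E\,\Phi\,\1_{D\ge\beta/4}\ge\beta/4$. Whenever $D(x,h)\ge\beta/4$, Theorem \ref{DHJ} provides a line that $\pi_{x,h}$ sends into $A$. Hence some fixed line $\ell$ satisfies
\begin{equation}\label{line}
\E_{x,h}\,\1_{\pi_{x,h}(\ell)\subseteq A}\prod_{i=1}^df^{[h]}(x_i)\ge c_1:=\frac{\beta}{4C^d(2^d+1)^n}.
\end{equation}

\medskip\noindent\textbf{Step 2:} Discarding the other vertices.

Let $J$ be the set of varying positions of $\ell$, and let $a_{ij}$, $j\notin J$, be its fixed entries. Then $\pi_{x,h}(\ell)=y+t\{0,1\}^d$, where
\[
y_i=x_i+\sum_{j\notin J}a_{ij}h_j,\qquad t=\sum_{j\in J}h_j.
\]
Fix $k\in J$ and let $h'=(h_j)_{j\ne k}$. The substitution $(x,h)\mapsto(y,t,h')$ is invertible over $\Z$. For $\omega=(\omega(j))_{j\le n}\in\{0,1\}^n$ it gives
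\[
x_i+\omega\cdot h=y_i+\omega(k)t+\sum_{j\in J\setminus\{k\}}(\omega(j)-\omega(k))h_j+\sum_{j\notin J}(\omega(j)-a_{ij})h_j .
\]
These $d2^n$ forms are distinct and have coefficients in $\{0,\pm1\}$. Those not involving $h'$ are exactly the $y_i$ and the $y_i+t$. Let $\Psi(y,t)=\prod_if(y_i)f(y_i+t)$, and let $Z(y,t)$ be the average over $h'$ of the product of $f$ over the other forms. Then \eqref{line} reads $\E\,\1_{\mathcal C}\Psi Z\ge c_1$, whence
\[
c_1^2\le\E\,\1_{\mathcal C}\Psi\cdot\E\,\Psi Z^2.
\]
Expanding $Z^2$ with a second copy of $h'$ writes the last factor as the average of a product of $f$ over at most $d2^{n+1}$ distinct forms in $d+2n-1$ variables. Each contains exactly one $y_i$, with coefficient $1$, so the system is $m$-admissible. Therefore $\E\,\Psi Z^2\le2K^m$, and we may take $c=c_1^2/(2K^m)$.
\end{proof}

\section{Proof of the main result}

\subsection{From the primes to $\Z_M$}
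We choose the constants in the following order. Let $\beta=\alpha/(2d^d)$, take $m=m(d,\beta)$ from Theorem \ref{relative}, and put $K=448dm/\alpha$. Take $c,\eta$ from Theorem \ref{relative}, and then $W=W(m,\eta)$ from Theorem \ref{sieve} in the appendix. All of these depend only on $d$ and $\alpha$. Let $N$ be large and put $M=\lceil3N/W\rceil$, so that $\sqrt N\le M\le4N/W$ and $M^{1/7}\le\sqrt N$.

For $0\le b<W$ coprime to $W$, let $P_b$ be the set of primes in $(\sqrt N,N]$ congruent to $b$ modulo $W$. Call $P_b$ \emph{large} if $|P_b|\ge\alpha|\PP_N|/(4d\phi(W))$, where $\phi$ is Euler's function. For large $N$, at most $\alpha|\PP_N|/(2d)$ elements of $\PP_N$ lie outside the large classes. So at least $\frac\alpha2|\PP_N|^d$ points of $A$ have all their coordinates in large classes. Consequently $A$ has density at least $\alpha/2$ in some product $P_{b_1}\times\dots\times P_{b_d}$ of large classes.

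Let $X_i=\{x:Wx+b_i\in P_{b_i}\}\subseteq[0,M/2)$, regarded as a subset of $G=\Z_M$. With the functions $\nu_b$ of Theorem \ref{sieve}, define
\begin{gather*}
A'=\{x\in X_1\times\dots\times X_d:\ (Wx_i+b_i)_{i\le d}\in A\},\\
f=\frac1d\sum_{i=1}^d\frac{M}{|X_i|}\1_{X_i},\qquad\nu=\frac1d\sum_{i=1}^d\nu_{b_i}.
\end{gather*}
Then $\E f=1$ and $\E\,\1_{A'}f\od\ge d^{-d}|A'|/\prod_i|X_i|\ge\beta$. Chebyshev's bound gives
\begin{equation}\label{size}
\frac M{|X_i|}\le\frac{32d}\alpha\cdot\frac{\phi(W)}W\log N .
\end{equation}
On $X_i$ we have $\nu_{b_i}\ge\phi(W)\log N/(14mW)$ by Theorem \ref{sieve}(a). Hence $f\le K\nu$. Multiplying out and using Theorem \ref{sieve}(b) shows that $\nu$ is $(m,\eta)$-pseudorandom.

\subsection{Proof of Theorem \ref{main}}
Apply Theorem \ref{relative} to $A'$. By \eqref{size} we have $f\le32d\alpha^{-1}\log N$. So the number of pairs $(y,t)\in G^d\times G$ with $t\ne0$ and $y+t\{0,1\}^d\subseteq A'$ is at least
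\[
\frac{c\,M^{d+1}}{(32d\alpha^{-1}\log N)^{2d}}-M^d\ \ge\ \frac{c}{W^{d+1}}\Big(\frac{\alpha}{32d}\Big)^{2d}\frac{N^{d+1}}{(\log N)^{2d}}
\]
for large $N$.

For such a pair, represent each $y_i$ and $y_i+t$ by an integer in $[0,M/2)$. The $d$ differences lie in $(-M/2,M/2)$ and are congruent to $t$ modulo $M$, so they all equal the same nonzero integer. The map $x\mapsto(Wx_i+b_i)_{i\le d}$ now produces a cube in $A$, and with it a corner. Each corner arises from at most two pairs and each cube from at most two pairs. Every constant and threshold above is obtained effectively from $d$, $\alpha$ and $n(2^d,\beta/4)$, and so is computable. \qed

\appendix
\section{The Selberg measure and the linear forms condition}

We use Selberg's weights, written in terms of Ramanujan sums. Expansions of the type \eqref{expand} are familiar from the enveloping sieve \cite{RR,GT06}. Here such an expansion gives the linear forms condition directly, in place of the analytic arguments of \cite{GT08,CFZ2}.

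\begin{thm}\label{sieve}
For $m\ge1$ and $\eta>0$ there is a computable integer $W=W(m,\eta)\ge2$ with the following property. For all $M$ large in terms of $m,\eta$, there are functions $\nu_b:\Z_M\to[0,\infty)$, $0\le b<W$, such that
\begin{enumerate}
\item[(a)] $\nu_b(x)\ge\dfrac{\phi(W)}W\cdot\dfrac{\log M}{7m}$ if $0\le x<M$ and $Wx+b$ is a prime exceeding $M^{1/7}$;
\item[(b)] $\big|\E_x\prod_{i=1}^l\nu_{b_i}(L_i(x))-1\big|\le\eta$ for every $m$-admissible system $L_1,\dots,L_l$ and all $b_1,\dots,b_l$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $W=\prod_{p\le z}p$, with $z\ge2$ to be chosen, and let $R=M^{1/(7m)}$. For a prime $p$, put $\kappa_p(n)=-1$ if $p\mid n$ and $\kappa_p(n)=1/(p-1)$ otherwise. Then, with averages taken modulo $p$,
\begin{equation}\label{kappa}
|\kappa_p|\le1,\qquad\E\kappa_p=0,\qquad\E|\kappa_p|=\frac2p,\qquad\kappa_p^2=\frac1{p-1}-\frac{p-2}{p-1}\,\kappa_p.
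\end{equation}
For squarefree $q$ let $\kappa_q=\prod_{p\mid q}\kappa_p$. Let $\mathcal R$ be the set of squarefree $q\le R$ coprime to $W$, and let $\overline x\in[0,M)$ be the representative of $x\in\Z_M$. Define
\[
\Gamma=\sum_{q\in\mathcal R}\frac1{\phi(q)},\qquad\Theta=\frac1\Gamma\Big(\sum_{q\in\mathcal R}\kappa_q\Big)^2,\qquad\nu_b(x)=\Theta(W\overline x+b).
\]

\medskip\noindent\textbf{Step 1:} Majorization.

At a prime $n>R$ we have $\Theta(n)=\Gamma$. For squarefree $q$, the number $1/\phi(q)$ is the sum of $1/n$ over all $n\ge1$ with exactly the same prime divisors as $q$. Therefore
\[
\frac W{\phi(W)}\,\Gamma=\sum_{s\mid W}\sum_{q\in\mathcal R}\frac1{\phi(sq)}\ge\sum_{n\le R}\frac1n\ge\log R,
\]
which proves (a).

\medskip\noindent\textbf{Step 2:} Expansion.

Write two elements of $\mathcal R$ as $sq_1$ and $sq_2$, where $s$ is their greatest common divisor. The last identity in \eqref{kappa} gives
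\[
\kappa_{sq_1}\kappa_{sq_2}=\sum_{uq_3=s}\frac1{\phi(u)}\Big(\prod_{p\mid q_3}\frac{2-p}{p-1}\Big)\kappa_{q_1q_2q_3}.
\]
For fixed $q_1,q_2,q_3$, the sum of $1/\phi(u)$ over the possible $u$ is at most $\Gamma$, with equality when $q_1=q_2=q_3=1$. Hence
\begin{equation}\label{expand}
\Theta=\sum_qa_q\kappa_q,\qquad a_1=1,\qquad|a_q|\le\prod_{p\mid q}3\le q,
\end{equation}
where $q$ runs over the squarefree integers up to $R^2$ coprime to $W$. In particular $\sum_q|a_q|\le R^4$.

\medskip\noindent\textbf{Step 3:} Linear forms.

Insert \eqref{expand} into the average in (b). The term $q_1=\dots=q_l=1$ contributes $1$. For any other term let $D=\operatorname{lcm}(q_1,\dots,q_l)\le R^{2m}$. We claim that
\begin{equation}\label{local}
\Big|\E_{x\in\Z_M^k}\prod_{i=1}^l\kappa_{q_i}\big(W\overline{L_i(x)}+b_i\big)\Big|\le\prod_{p\mid D}\frac4{p^2}+O_m(D/M).
\end{equation}
Replace $x$ by $x+u$ and average also over $u\in\{0,\dots,D-1\}^k$. Each $L_i(x)$ is uniform in $\Z_M$, since $L_i$ has a coefficient $\pm1$. Also $|L_i(u)|\le mD$. So for all but a proportion $O_m(D/M)$ of the $x$, we have $\overline{L_i(x+u)}=\overline{L_i(x)}+L_i(u)$ for all $i$ and $u$. For such $x$, the Chinese remainder theorem factors the average over $u$ as
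\[
\prod_{p\mid D}\ \E_{u\in\Z_p^k}\prod_{i:\,p\mid q_i}\kappa_p\big(WL_i(u)+c_i\big),\qquad c_i=W\overline{L_i(x)}+b_i.
\]
Here $p\nmid W$, so $p$ is odd, and by admissibility the $L_i$ are nonzero and pairwise linearly independent modulo $p$. The arguments of $\kappa_p$ are thus uniform and pairwise independent. If $p$ divides exactly one $q_i$, its factor vanishes. Otherwise, keeping two terms and bounding the others by $1$ shows that its factor has absolute value at most $(2/p)^2$. This proves \eqref{local}.

Now sum \eqref{local} against $\prod_i|a_{q_i}|$. A tuple $(q_1,\dots,q_l)$ is determined by the sets $\{i:p\mid q_i\}$, and $\sum_{I\subseteq\{1,\dots,l\}}3^{|I|}\le4^m$. The left side of (b) is therefore at most
\[
\prod_{p>z}\Big(1+\frac{4^{m+1}}{p^2}\Big)-1+O_m\Big(\frac{R^{6m}}M\Big)\le\exp\Big(\frac{4^{m+1}}z\Big)-1+O_m(M^{-1/7})
\]
for integer $z$. This is at most $\eta$ once $z$ and $M$ are large in terms of $m$ and $\eta$.
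\end{proof}

\end{document}
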